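\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\V}{\mathscr{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\PA}{\mathcal{P}_{\kappa}A}
\newcommand{\VCAT}{\V\text{-}\mathit{CAT}}
\newcommand{\Cocts}{\VCAT_{\kappa\text{-}\mathrm{colim}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\e}{\epsilon}
\newcommand{\hto}{\nrightarrow}
\DeclareMathOperator{\colim}{colim}

\title{Free cocompletions of enriched indexed categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

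\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shulman's theorem that the $\kappa$-small
presheaves on an enriched indexed category form its free cocompletion
under $\kappa$-small colimits. We first extend profunctors along the
Yoneda embedding, by an explicit formula, and then ask which of the
extensions come from functors. No theory of Kan extensions or of
virtual equipments is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

In each of the usual variants of category theory, colimits can be
adjoined freely by passing to presheaves.
\begin{itemize}
\item For a small \emph{enriched} category, enriched presheaves adjoin
  weighted colimits.
\item For a category \emph{internal} to a topos, internal presheaves
  adjoin indexed coproducts and fiberwise finite colimits.
\item For a \emph{large} category, small presheaves adjoin small
  colimits.
\end{itemize}
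Shulman~\cite[\S10]{eic} proved one theorem that covers all three
cases. Let $\V$ be a $\kappa$-complete and $\kappa$-cocomplete indexed
cosmos, and let $A$ be a $\V$-category of any size. Then the
$\V$-category $\PA$ of $\kappa$-small presheaves is
$\kappa$-cocomplete, and for each $\kappa$-cocomplete $B$ the Yoneda
embedding $y\colon A\to\PA$ induces an equivalence
\[ \Cocts(\PA,B)\;\simeq\;\VCAT(A,B). \]
In this paper we prove that theorem, under the same hypotheses,
directly from the definitions. The only result we quote is that the
matrices of an indexed cosmos form a closed framed bicategory.

\subsection{Some remarks about the method.}

The customary proof uses the left Kan extension $\mathrm{Lan}_y$ as the
inverse equivalence. Having shown that $\PA$ is $\kappa$-cocomplete,
one must then check four things: that $\mathrm{Lan}_y f$ exists,
although it is a colimit over a large category; that it restricts to
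$f$; that it preserves $\kappa$-small colimits; and that every functor
preserving $\kappa$-small colimits preserves the large colimit
$\mathrm{Lan}_y y\cong 1$. In~\cite{eic} these rest on theorems about
composite weights, colimits with parameters, and extensions along fully
faithful functors, which in turn use the virtual equipments
of~\cite{cs}.

We use two observations instead. Write $[H,K]$ for the hom between
presheaves.
\begin{enumerate}
\item The calculation that produces colimits in $\PA$ tests them
  against a presheaf $K$, and never uses that $K$ is small. So it
  already shows that $[-,K]$ takes $\kappa$-small colimits to limits
  for \emph{every} presheaf $K$ on $A$.
\item No other presheaves on $\PA$ do so, because each object of $\PA$
  is a $\kappa$-small colimit of representables.
\end{enumerate}
Together these say that restriction along $y$ is an equivalence at the
level of profunctors, whatever $B$ may be. A functor is just a
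profunctor with a certain property, so it only remains to see that this
property passes to the extension. That takes one line, and it is the
only place where a colimit in $B$ is formed. We never compose weights
there, nor form a colimit over a large category, and the extension of a
functor needs no separate proof of cocontinuity. All questions of size
are settled by one lemma on supports, which gives both the hom-objects
of $\PA$ and its closure under colimits.

\subsection{Historical remarks.}

For classical enrichment the theorem goes back to
Lindner~\cite{lindner} and Kelly~\cite[\S5.7]{kelly}; see also Day and
Lack~\cite{dl}. Presheaves for enrichment in a bicategory are due to
Street~\cite{street}, and the treatment of indexed categories by such
enrichment to Betti, Carboni, Street and Walters~\cite{bcsw}.
Bunge~\cite{bunge} studied completions of enriched indexed categories
independently of Shulman.

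More recently, Koudenburg~\cite[\S7]{koudenburg} and Arkor and
McDermott~\cite{am} have given axiomatic conditions under which
presheaf objects are free cocompletions. Their results are more general
in directions we do not pursue, and need correspondingly more
preparation. Their hypotheses would also still have to be verified
here; Arkor and McDermott do this for enrichment in bicategories, and
list Shulman's theorem among the instances they expect to recover.
Their universal property is double-categorical, and in giving
profunctors a place in it their work is the closest to ours.

We claim only the arrangement of the proof, not its ingredients.
Classically, Proposition~\ref{prop:restriction} amounts to the case of
the theorem in which the target is the opposite of the enriching
category. Extending into a larger target and then checking that the
values lie in the original one is a familiar device; see for
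instance~\cite[\S5.3.6]{lurie}. Supports are a form of Kelly's
accessibility~\cite[\S4.8]{kelly}, and the calculation in
Proposition~\ref{prop:cocomplete} is the continuity of a limit in its
weight~\cite[\S3.3]{kelly}. Our generalized objects are the formal
restrictions of~\cite[\S6]{eic}.

\subsection{Outline of the paper.}

In \S\ref{sec:matrices} we recall the matrix calculus of an indexed
cosmos. In \S\ref{sec:categories} and \S\ref{sec:colimits} we state the
definitions of~\cite{eic} in that language and prove the two forms of
the Yoneda lemma that we need. The argument itself is in
\S\ref{sec:presheaves}.

\section{Indexed cosmoi}\label{sec:matrices}

Fix a category $\bS$ with finite products, and let $\kappa$ be an
infinite regular cardinal or the size $\infty$ of the universe.
Throughout, $\V$ is a $\kappa$-complete and $\kappa$-cocomplete
\textbf{$\bS$-indexed cosmos}. Thus $\V$ assigns pseudofunctorially to
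each $X\in\bS$ a closed symmetric monoidal category $\V^X$ with limits
and colimits of size $<\kappa$, and to each $u\colon X\to Y$ a functor
$u^*\colon\V^Y\to\V^X$ preserving all of this structure. The functors
$u^*$ have left and right adjoints $u_!$ and $u_*$ satisfying the
Beck--Chevalley condition.

An \textbf{$X\times Y$ matrix} is an object $M$ of $\V^{X\times Y}$.
Its product with a $Y\times Z$ matrix $M'$, and the identity
$X\times X$ matrix, are
\[ MM'=(p_{XZ})_!\big(p_{XY}^*M\otimes p_{YZ}^*M'\big)
   \qquad\text{and}\qquad 1_X=\Delta_!\,\mathbb{I}_X, \]
where the $p$'s are the projections out of $X\times Y\times Z$ and
$\mathbb{I}_X$ is the unit of $\V^X$. By~\cite[Proposition~13.15 and
Theorem~14.2]{frbi}, matrices form a closed framed bicategory. This
means the following~\cite[\S\S4--5]{frbi}.
\begin{enumerate}
\item[(M1)] Matrices are the 1-cells of a bicategory whose objects are
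  those of $\bS$.
\item[(M2)] Multiplication by a matrix, on either side, has a right
  adjoint, and hence preserves colimits. We write $M\rhd(-)$ for the
  right adjoint of $(-)M$.
\item[(M3)] Each $u\colon X\to Y$ determines, pseudofunctorially, an
  $X\times Y$ matrix $u_\bullet$ and a $Y\times X$ matrix $u^\bullet$.
  These are adjoint, with unit $1_X\to u_\bullet u^\bullet$ and counit
  $u^\bullet u_\bullet\to 1_Y$, and
  $(u\times v)^*M\cong u_\bullet Mv^\bullet$ naturally.
\end{enumerate}
We suppress coherence isomorphisms. From now on $M$ denotes an
arbitrary matrix of a shape for which the formula at hand makes sense.

\section{Large $\V$-categories}\label{sec:categories}

\begin{defn}
A \textbf{$\V$-category} $A$ has a collection of objects $a$, each with
an \textbf{extent} $\e a\in\bS$, together with $\e a'\times\e a$
matrices $A(a,a')$ and associative, unital structure maps
\[ 1_{\e a}\to A(a,a),\qquad A(a',a'')\,A(a,a')\to A(a,a''). \]
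It is \textbf{$\kappa$-small} if it has fewer than $\kappa$ objects.

A \textbf{profunctor} $N\colon B\hto A$ is a family of
$\e b\times\e a$ matrices $N(a,b)$ with commuting, associative, unital
actions
\[ N(a,b)\,A(a',a)\to N(a',b),\qquad B(b,b')\,N(a,b)\to N(a,b'). \]
A map of profunctors is an equivariant family of maps of matrices.
\end{defn}

Let $\delta X$ have a single object, with extent $X$ and hom $1_X$. A
\textbf{presheaf} on $A$ of extent $X$ is a profunctor
$\delta X\hto A$, that is, a family of $X\times\e a$ matrices $H(a)$
with a right action of $A$. If $H$ is a presheaf then so is $MH$.
Dually, a \textbf{copresheaf} is a profunctor $A\hto\delta X$. The
\textbf{rows} $N_b=N(-,b)$ of a profunctor are presheaves, and its
\textbf{columns} $N(a,-)$ are copresheaves. The homs of $A$ form a
profunctor $A\colon A\hto A$.

A $\V$-functor need not preserve extents. To allow for this, define a
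\textbf{generalized object} of $A$, of extent $X$, to be a pair $(a,u)$
with $u\colon X\to\e a$, and identify $a$ with $(a,1)$. For any
profunctor $N$, including $A$ itself, put
\[ N\big((a,u),(b,v)\big)=v_\bullet\,N(a,b)\,u^\bullet. \]
The units in (M3) extend the identities to generalized objects, and the
counits extend composition and actions. The axioms continue to hold, by
the triangle identities, and maps of profunctors remain equivariant.

\begin{defn}
A \textbf{$\V$-functor} $f\colon D\to A$ gives for each object $x$ a
generalized object $fx$ of extent $\e x$, together with maps
$D(x,x')\to A(fx,fx')$ preserving identities and composition. It is
\textbf{indexed} if each $fx$ is an object. A \textbf{$\V$-natural
transformation} $f\to g$ is a family $1_{\e x}\to A(fx,gx)$ for which
the two resulting maps $D(x,x')\to A(fx,gx')$ agree. These form a
category $\VCAT(D,A)$.
\end{defn}

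If $fx=(a,v)$, we put $f(x,u)=(a,vu)$; this is how $\V$-functors are
composed. Given $f\colon D\to A$ and $N\colon B\hto A$, we write
$Nf\colon B\hto D$ for the profunctor with entries $N(fx,b)$. We also
write $A(f,1)\colon A\hto D$ and $A(1,f)\colon D\hto A$ for the
profunctors with entries $A(fx,a)$ and $A(a,fx)$.

\begin{lem}\label{lem:yoneda}
Let $K$ be a presheaf on $A$ and $x$ a generalized object. The action
$K(x)A(-,x)\to K$ induces a bijection from maps $M\to K(x)$ to presheaf
maps $MA(-,x)\to K$. Dually, for a copresheaf $G$, maps $M\to G(x)$
correspond to copresheaf maps $A(x,-)M\to G$.
\end{lem}
\begin{proof}
Send a presheaf map $\phi$ to the composite
$M\to MA(x,x)\xrightarrow{\phi}K(x)$. This is inverse to the given
operation by the unit axioms and the equivariance of $\phi$.
\end{proof}

Call $N\colon C\hto D$ \textbf{corepresentable} if each column $N(x,-)$
is isomorphic to $C(c_x,-)$ for some generalized object $c_x$ of $C$.

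\begin{lem}\label{lem:corep}
The assignment $f\mapsto C(f,1)$ is an equivalence from $\VCAT(D,C)\op$
to the category of corepresentable profunctors $C\hto D$. The
$\V$-functor corresponding to $N$ may be taken to have $fx=c_x$, for any
choice of the $c_x$.
\end{lem}
\begin{proof}
Transport the action of $D$ on $N$ to copresheaf maps
$C(c_{x'},-)D(x,x')\to C(c_x,-)$. By Lemma~\ref{lem:yoneda}, these are
induced by unique maps $D(x,x')\to C(c_x,c_{x'})$, and the unit and
associativity axioms for the action say that the latter preserve
identities and composition. So they define $f$ with $N\cong C(f,1)$.
Likewise, families of copresheaf maps $C(gx,-)\to C(fx,-)$ are induced
by unique families $1_{\e x}\to C(fx,gx)$, and equivariance for $D$
says that the two maps $D(x,x')\to C(fx,gx')$ agree.
\end{proof}

We need two operations on presheaves. First, a \textbf{hom} between
presheaves $H$ and $K$ on $A$ is a matrix $[H,K]$ with a presheaf map
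$[H,K]H\to K$ that induces, for each $M$, a bijection from maps
$M\to[H,K]$ to presheaf maps $MH\to K$. We call corresponding maps
\emph{transposes}. If $A$ is $\kappa$-small then $[H,K]$ exists: it is
the equalizer of the two maps
\[ \prod_{a} H(a)\rhd K(a)\;\rightrightarrows\;
   \prod_{a,a'}\big(H(a)A(a',a)\big)\rhd K(a') \]
induced by the actions on $H$ and $K$.

Given $F\colon D\hto A$ and $K\colon B\hto A$, the homs $[F_x,K_b]$,
when they all exist, are the entries of a profunctor
$[F,K]\colon B\hto D$. Its actions are the transposes of
\begin{gather*}
[F_x,K_b]\,D(x',x)\,F_{x'}\to[F_x,K_b]\,F_x\to K_b,\\
B(b,b')\,[F_x,K_b]\,F_x\to B(b,b')\,K_b\to K_{b'}.
\end{gather*}
By Lemma~\ref{lem:yoneda}, transposing the action of $A$ on $K$ gives
isomorphisms $K(a,b)\cong[A(-,a),K_b]$. They are equivariant by the
axioms for $K$, so we have a natural isomorphism of profunctors
\begin{equation}\label{eq:yoneda}
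K\cong[A,K].
\end{equation}

Second, let $J$ be a presheaf on a $\kappa$-small $D$ and let
$F\colon D\hto A$. Their \textbf{composite} $J\odot F$ is the entrywise
coequalizer of
\[ \coprod_{x,x'}J(x)\,D(x',x)\,F_{x'}\;\rightrightarrows\;
   \coprod_x J(x)\,F_x. \]
By (M2) it is a presheaf on $A$, and presheaf maps $M(J\odot F)\to K$
correspond to families of presheaf maps $MJ(x)F_x\to K$ that are
\textbf{balanced}, meaning that the two resulting maps
$MJ(x)D(x',x)F_{x'}\to K$ agree.

\begin{rmk}
These are the notions of~\cite[\S5]{eic}. There, structure maps are
written as morphisms $P\to Q$ of the total category of $\V$ lying over
maps $w$ of $\bS$. We have written them as $w_!P\to Q$ when $w$ is a
diagonal or projection, and have used the restriction $w^*Q$ when $w$
comes from a $\V$-functor. The profunctor $[F,K]$ is there called
$F\rhd K$. The universal properties of homs and composites with respect
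to multimorphisms follow from ours by multiplying by the entries of the
extra profunctors; we will not use them.
\end{rmk}

\section{Colimits}\label{sec:colimits}

Let $D$ be $\kappa$-small, $J$ a presheaf on $D$, and $d\colon D\to C$
a $\V$-functor. A \textbf{cocone} consists of a generalized object
$\ell$ of $C$, with the same extent as $J$, and a presheaf map
$\lambda\colon J\to C(d-,\ell)$. For any profunctor $N\colon B\hto C$,
the maps
\[ N(\ell,b)\,J(x)\xrightarrow{\lambda}
   N(\ell,b)\,C(dx,\ell)\to N(dx,b) \]
transpose to a \textbf{comparison map} of copresheaves on $B$,
\begin{equation}\label{eq:comparison}
N(\ell,-)\longrightarrow[J,Nd],
\end{equation}
which is natural in $N$.

\begin{defn}
The profunctor $N$ \textbf{respects} $\lambda$
if~\eqref{eq:comparison} is invertible. The cocone $\lambda$ is a
\textbf{$\kappa$-small colimit}, and we write $\ell=\colim^Jd$, if the
hom profunctor $C\colon C\hto C$ respects it. We say that $C$ is
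\textbf{$\kappa$-cocomplete} if every such pair $J,d$ has a colimit,
and that $N$ is \textbf{continuous} if it respects all $\kappa$-small
colimits in $C$.
\end{defn}

By Lemma~\ref{lem:yoneda}, each copresheaf map
$C(\ell,-)\to[J,C(d,1)]$ is the comparison map of a unique cocone. So a
colimit is the same as an isomorphism $C(\ell,-)\cong[J,C(d,1)]$, as
in~\cite[\S8]{eic}, and is unique up to isomorphism. Transporting a
cocone along an isomorphism of $\ell$ or of $d$ does not change which
profunctors respect it.

A $\V$-functor $g\colon C\to B$ \textbf{preserves} a colimit $\lambda$
if the cocone $g\lambda\colon J\to B(gd-,g\ell)$ is a colimit. We write
$\Cocts(C,B)$ for the full subcategory of $\VCAT(C,B)$ on those $g$
that preserve all $\kappa$-small colimits. The comparison map of
$g\lambda$ for the profunctor $B$ is the very same map as that of
$\lambda$ for $B(g,1)$. Hence
\begin{equation}\label{eq:preserve}
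g\in\Cocts(C,B)\quad\Longleftrightarrow\quad
B(g,1)\text{ is continuous}.
\end{equation}

\begin{rmk}
In~\cite{eic} a weight may be any profunctor $J\colon D'\hto D$, and a
colimit is then a $\V$-functor $\ell\colon D'\to C$ with
$C(\ell,1)\cong[J,C(d,1)]$. By Lemma~\ref{lem:corep}, this exists
exactly when the colimit weighted by each row of $J$ does. It is
preserved exactly when each of those is, since invertibility is tested
entrywise. Thus our $\kappa$-cocompleteness and our $\Cocts$ agree with
those of~\cite{eic}.
\end{rmk}

\section{Presheaf $\V$-categories}\label{sec:presheaves}

Fix a $\V$-category $A$ of any size. As in~\cite[\S10]{eic}, a presheaf
on $A$ is \textbf{$\kappa$-small} if it is isomorphic to
$J\odot A(1,i)$ for some $\kappa$-small $D$, some presheaf $J$ on $D$,
and some $\V$-functor $i\colon D\to A$. It is convenient to trade such
presentations for a property.

\begin{defn}
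A full subcategory $E$ of $A$, with inclusion $j$, \textbf{supports} a
presheaf $H$ if, for every $M$ and every presheaf $K$ on $A$, each
presheaf map $MHj\to Kj$ extends uniquely to a presheaf map $MH\to K$.
\end{defn}

\begin{lem}\label{lem:support}
Let $j\colon E\to A$ be the inclusion of a full subcategory.
\begin{enumerate}
\item If $x=(a,u)$ with $a\in E$, then $E$ supports $A(-,x)$.
\item If $E$ supports every row of $F\colon D\hto A$, where $D$ is
  $\kappa$-small, then it supports $J\odot F$ for every presheaf $J$ on
  $D$.
\item If $E$ is $\kappa$-small and supports $H$, then
  $H\cong Hj\odot A(1,j)$, and $[H,K]$ exists for every presheaf $K$ on
  $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By Lemma~\ref{lem:yoneda} for $A$ and for $E$, maps $MA(-,x)\to K$
and maps $ME(-,x)\to Kj$ are both induced, through the action on $K$,
by unique maps $M\to K(x)$.

(ii) A map $M(J\odot F)j\to Kj$ is a balanced family
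$MJ(x)F_xj\to Kj$, each member of which extends uniquely to $A$. The
extended family is balanced, because two maps
$MJ(x)D(x',x)F_{x'}\to K$ that agree on $E$ are equal.

(iii) Let $K$ have the same extent as $H$. Maps $Hj\odot A(1,j)\to K$
are balanced families $H(e)A(-,e)\to K$, indexed by $e\in E$. By
Lemma~\ref{lem:yoneda} these correspond to equivariant families
$H(e)\to K(e)$, and hence to maps $H\to K$. This is natural in $K$,
which gives the isomorphism. For arbitrary $K$, the hom $[Hj,Kj]$
exists because $E$ is $\kappa$-small, and it has the universal property
of $[H,K]$ because $E$ supports $H$.
\end{proof}

\begin{cor}\label{cor:small}
A presheaf is $\kappa$-small if and only if it has a $\kappa$-small
support. If $D$ and all the rows of $F\colon D\hto A$ are
$\kappa$-small, then so is every $J\odot F$.
\end{cor}
\begin{proof}
By (i) and (ii), $J\odot A(1,i)$ is supported by any $E$ that contains
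the objects underlying the $ix$. The converse is (iii). For the second
statement, since $\kappa$ is regular, one $\kappa$-small $E$ contains
these objects for all the rows of $F$ at once. It supports $J\odot F$
by (ii).
\end{proof}

In particular, homs out of $\kappa$-small presheaves exist, and the
presheaves $A(-,a)$ are $\kappa$-small.

\begin{defn}
The $\V$-category $\PA$ has as objects the $\kappa$-small presheaves on
$A$, with their extents, and as homs the matrices $[H,K]$. Its
identities and composition are the transposes of $1H\cong H$ and
$[K,L][H,K]H\to[K,L]K\to L$.
\end{defn}

By transposition, an indexed $\V$-functor $d\colon D\to\PA$ is the same
thing as a profunctor $F\colon D\hto A$ with $\kappa$-small rows
$F_x=dx$. The profunctor $A$ corresponds to the \textbf{Yoneda
embedding} $y\colon A\to\PA$, which is fully faithful
by~\eqref{eq:yoneda}. The identity of $\PA$ corresponds to a profunctor
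$Y\colon\PA\hto A$ with $Y_H=H$.

Every $\V$-functor into $\PA$ is isomorphic to an indexed one. Indeed,
for a generalized object $(H,u)$, maps $M\to[H,K]u^\bullet$ correspond
by (M3) to presheaf maps $Mu_\bullet H\to K$, and any support of $H$
supports $u_\bullet H$. Thus $\PA((H,u),-)\cong\PA(u_\bullet H,-)$, and
Lemma~\ref{lem:corep} applies.

For an arbitrary profunctor $K\colon B\hto A$, define
\[ \widehat K=[Y,K]\colon B\hto\PA,\qquad\text{so that}\qquad
   \widehat K(H,b)=[H,K_b]. \]
Then $\widehat Ky=[A,K]\cong K$ by~\eqref{eq:yoneda}, and $\widehat Y$
is the hom profunctor of $\PA$.

\begin{prop}\label{prop:cocomplete}
The $\V$-category $\PA$ is $\kappa$-cocomplete, and $\widehat K$ is
continuous for every $K\colon B\hto A$. Each $H\in\PA$ is a colimit
$\colim^{Hj}(yj)$, where $j$ is the inclusion of any $\kappa$-small
support of $H$.
\end{prop}
\begin{proof}
Let $J$ be a presheaf on a $\kappa$-small $D$, and let
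$d\colon D\to\PA$. We may suppose that $d$ is indexed, corresponding to
$F\colon D\hto A$. By Corollary~\ref{cor:small}, $L=J\odot F$ is an
object of $\PA$, and the coprojections $J(x)F_x\to L$ transpose to a
cocone $\lambda\colon J\to[F,L]=\PA(d-,L)$. For every $M$ and $b$ there
are bijections
\begin{align*}
\{M\to[L,K_b]\}
&\cong\{\text{balanced families }MJ(x)F_x\to K_b\}\\
&\cong\{\text{presheaf maps }MJ\to[F,K_b]\}\\
&\cong\{M\to[J,[F,K_b]]\}.
\end{align*}
Their composite is composition with the comparison
map~\eqref{eq:comparison} for $\widehat K$, since both operations take
$M\to[L,K_b]$ to the double transpose of
$MJ(x)F_x\to[L,K_b]L\to K_b$. So every $\widehat K$ respects $\lambda$.

Taking $K=Y$ shows that $\lambda$ is a colimit. As colimits are unique
up to isomorphism, it follows that every $\widehat K$ is continuous.
The last statement is the case $J=Hj$, $F=A(1,j)$, by
Lemma~\ref{lem:support}(iii).
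\end{proof}

\begin{prop}\label{prop:restriction}
For any $\V$-category $B$, the functor $N\mapsto Ny$ is an equivalence
from the category of continuous profunctors $B\hto\PA$ to the category
of all profunctors $B\hto A$.
\end{prop}
\begin{proof}
We know that $\widehat K$ is continuous and that $\widehat Ky\cong K$
naturally. It remains to give a natural isomorphism
$\theta\colon N\to\widehat{Ny}$ for continuous $N$. Using
$Y\cong\widehat Yy=\PA(y,1)$, let its component $N(H,b)\to[H,N_by]$ be
the transpose of
\[ N(H,b)\,H(a)\;\cong\;N(H,b)\,\PA(ya,H)\longrightarrow N(ya,b). \]
The axioms for the actions on $N$ make $\theta$ a map of profunctors,
and it is natural in $N$. Its restriction $\theta y$ is the
isomorphism~\eqref{eq:yoneda} for $Ny$. Given $H\in\PA$, write
$H=\colim^J(yj)$ as in Proposition~\ref{prop:cocomplete}. Naturality of
the comparison map gives a commutative square
\[
\begin{CD}
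N(H,-) @>>> [J,Nyj]\\
@V{\theta}VV @VV{[J,\,\theta yj]}V\\
\widehat{Ny}(H,-) @>>> [J,\widehat{Ny}\,yj].
\end{CD}
\]
The horizontal maps are invertible by continuity, and the right-hand
map is invertible because $\theta y$ is. Hence so is the left-hand map.
\end{proof}

\begin{thm}[Shulman]\label{thm:main}
For every $\V$-category $A$, the $\V$-category $\PA$ is
$\kappa$-cocomplete, and for every $\kappa$-cocomplete $\V$-category
$B$ the functor
\[ (-)\circ y\colon\;\Cocts(\PA,B)\longrightarrow\VCAT(A,B) \]
is an equivalence of categories.
\end{thm}
\begin{proof}
The first claim is in Proposition~\ref{prop:cocomplete}. By
Lemma~\ref{lem:corep} and~\eqref{eq:preserve}, the opposite of the
displayed functor is equivalent to $N\mapsto Ny$, going from continuous
corepresentable profunctors $B\hto\PA$ to corepresentable profunctors
$B\hto A$. In view of Proposition~\ref{prop:restriction}, we need only
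show that a continuous $N$ is corepresentable whenever $Ny$ is. If
$Ny\cong B(f,1)$ and $H=\colim^J(yj)$, then
\[ N(H,-)\;\cong\;[J,Nyj]\;\cong\;[J,B(fj,1)]
   \;\cong\;B\big(\colim^J(fj),-\big), \]
where the last colimit exists because $B$ is $\kappa$-cocomplete.
\end{proof}

\begin{rmk}
Cocompleteness of $B$ was used only in the last isomorphism. For an
arbitrary $\V$-category $B$, therefore, the functor in
Theorem~\ref{thm:main} is still fully faithful. Its essential image
consists of those $f$ for which $\colim^J(fj)$ exists for every
$\kappa$-small full subcategory $j\colon E\to A$ and every presheaf $J$
on $E$.
\end{rmk}

\end{document}
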